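\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Nehari theorem for distinct Hardy spaces]
{The exact range of the Nehari theorem for Hankel operators between distinct Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of rearrangement invariant spaces $X,Y$ on the unit circle for which
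every bounded Hankel operator from $H[X]$ to $H[Y]$ has a symbol in the multiplier space
$M(X,Y)$. No inclusion, factorization or condition on Boyd indices is assumed. When $Y$ has
positive lower Boyd index, we also find the norm of a Hankel operator, up to equivalence, for
every $X$, whether or not the Nehari theorem holds. Finally, we characterize the spaces $Z$ for
which the Banach envelope of $H[Z]$ is $H[Z^\wedge]$, answering a question of Le\'snik in the
negative.
\end{abstract}
\keywords{Hankel operator, Nehari theorem, rearrangement invariant spaces, Hardy spaces,
Banach envelope}
\subjclass[2020]{47B35, 46E30, 30H10}
\maketitle

\section{Introduction}

The Hankel operator with symbol $a$ acts on analytic functions on the unit circle $\T$ by
\[
H_a\colon f\mapsto P(aJf),
\]
where $P$ denotes the Riesz projection and $Jf(\zeta)=\zeta^{-1}f(\zeta^{-1})$. Nehari
\cite{Neh57} proved that every bounded operator on $H^2$ with a Hankel matrix is of this form
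with $a\in L^\infty$. For operators between Hardy spaces $H[X]$ and $H[Y]$, built on
rearrangement invariant spaces $X$ and $Y$, the natural substitute for $L^\infty$ is the space
$M(X,Y)$ of pointwise multipliers.

Hankel operators between different $H^p$ spaces were described in \cite{JPS84,Tol87}, and an
abstract description through weak factorization is contained in \cite{TV87}. Hardy--Orlicz
spaces were treated, under various conditions on the growth functions, in
\cite{BM91,BG10,ST12,DF25}. Karlovich \cite{K04} considered the case $X=Y$. For Toeplitz
operators the theory extends even to spaces which are not rearrangement invariant \cite{KS19}.
For Hankel operators the most general result that we know is the following one.

\medskip\noindent
{\bf Le\'snik's theorem \cite[Theorem 5.5]{Le19}.} {\it Suppose that $X\subset Y$, that $X$ is
separable and that the Boyd indices of $Y$ are nontrivial. Suppose also that either\\
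i) $X\odot M(X,Y)=Y$ and both spaces have the Fatou property, or\\
ii) $\beta_X<\alpha_Y$.\\
Then the bounded Hankel operators from $H[X]$ to $H[Y]$ are the operators $H_a$ with
$a\in M(X,Y)$, and $\|H_a\|\approx\dist_{M(X,Y)}(a,\overline{H[M(X,Y)]})$.}
\medskip

One might hope that i) and ii) can simply be deleted. This is false, even for $Y=L^2$
(Example \ref{ex:nehari}). Our aim is to find the condition which is both necessary and
sufficient, and to describe the bounded Hankel operators also when it fails. A single
functional serves both purposes. For a function $v\ge0$ on $(0,1]$ put
\begin{equation}\label{bracket}
[v]=\sup_{\|x\|_X\le1}\|(vx^*)^{**}\|_Y .
\end{equation}
If $\beta_Y<1$, this is equivalent to the norm of $v$ as a multiplier from the cone of
nonincreasing functions of $X$ into $Y$.

Notation is fixed in the second section, and the third one contains the lemmas on analytic
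functions on which everything rests. In the fourth section we attach to a Hankel operator $A$
a dyadic step function $\rho$, which does not depend on $X$ or $Y$, and prove that
\[
\|A\|_{H[X]\to H[Y]}\approx[\rho]
\]
for every $X$ and every $Y$ with $\alpha_Y>0$, including $Y=L^1$. We identify exactly the
spaces $Y$ for which this formula is valid. For the remaining ones, such as $L^\infty$, we
obtain upper and lower bounds which need not match. When $Y$ has nontrivial Boyd indices,
$\rho$ may be replaced by an explicit mean oscillation of $A1$. Oscillations over open sets of
prescribed measure go back to the work of Fefferman and Soria on weak $H^1$ \cite{FS87};
related Campanato type spaces occur as duals of real Hardy spaces, see \cite{YHYY21}.

The main result is in the fifth section and concerns all pairs $X,Y$ with the Fatou property.

\medskip\noindent
{\bf Theorem.} {\it Every bounded Hankel operator from $H[X]$ to $H[Y]$ has a symbol in
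$M(X,Y)$ if and only if there is $K$ such that $\|v\|_{M(X,Y)}\le K[v]$ for all $v\ge0$ which
are constant on each interval $(2^{-k-1},2^{-k}]$.}
\medskip

For Orlicz spaces it follows that the factorization in i) is necessary. For Lorentz spaces we
obtain the Nehari theorem in the case $H^{p,q_1}\to H^{p,q}$, $q_1<q$, which is not covered by
\cite[Theorem 5.11]{Le19}.

The last section deals with \cite[Question 5.8]{Le19}, which asks whether
$H[Z]^\wedge=H[Z^\wedge]$ for all separable rearrangement invariant quasi-Banach spaces
$Z\subset L^1$. We give a criterion and a counterexample.

\section{Notions and notations}

We identify $(\T,m)$, where $m$ is the normalized Lebesgue measure, with $(0,1]$ by means of
$t\mapsto e^{2\pi it}$. When a function on $(0,1]$ is dilated, it is first extended by zero.
The abbreviations r.i., B.f.s. and q-B.f.s. mean rearrangement invariant, Banach function space
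and quasi-Banach function space, in the sense of \cite{Le19}. Unless stated otherwise,
\emph{$X$, $Y$ and $W$ are r.i. B.f. spaces with the Fatou property}; see however
Remark \ref{rem:les}. The norm of a function which does not belong to a space is $\infty$.
The letters $C,c$ denote positive constants, which are absolute unless a dependence is
indicated.

We write $X'$ for the K\"othe dual, $\alpha_X\le\beta_X$ for the Boyd indices, $X\odot Y$ for
the space of pointwise products, and $H[X]=X\cap H^1$. The space $M=M(X,Y)$ has the norm
$\|a\|_M=\sup_{\|x\|_X\le1}\|ax\|_Y$. It is either $\{0\}$ or an r.i. B.f.s. with the Fatou
property. Further, $\chi_n(\zeta)=\zeta^n$, $\langle f,g\rangle=\int f\bar g\,dm$, and $\cP$,
$\cP_A$ are the trigonometric and the analytic polynomials. By $f_r$ we denote the Poisson
means of $f$, by $\mu_f$ its distribution function and by $f^*$ its nonincreasing
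rearrangement. We put
\[
f^{**}(t)=\frac1t\int_0^tf^*(s)\,ds,\qquad Sg(t)=\int_0^1\frac{g(s)}{\max(s,t)}\,ds,
\]
so that $Sf^*(t)=f^{**}(t)+\int_t^1f^*(s)\,ds/s$.

The following facts from \cite[Chapters 2 and 3]{BS88} will be used freely.
\begin{itemize}
\item[1)] If $f^{**}\le g^{**}$, then $\|f\|_W\le\|g\|_W$. A linear contraction of $L^1$ and
$L^\infty$ is a contraction of $W$. Consequently, by means of Fej\'er sums,
$\|g\|_W=\sup\{|\langle u,g\rangle|:u\in\cP,\ \|u\|_{W'}\le1\}$ for $g\in L^1$.
\item[2)] $(fg)^*(t)\le f^*(t/2)g^*(t/2)$ and $(fg)^{**}\le(f^*g^*)^{**}$.
\item[3)] $\|g(\cdot/s)\|_W\le\max(1,s)\|g\|_W$. For each $\epsilon>0$ the factor may be
replaced by $C_{W,\epsilon}\max(s^{\alpha_W-\epsilon},s^{\beta_W+\epsilon})$.
\item[4)] The map $g\mapsto g^{**}$ is bounded on $W$ if $\beta_W<1$, and
$g\mapsto\int_t^1g^*(s)\,ds/s$ is bounded if $\alpha_W>0$.
\item[5)] $(Pu)^*\le CSu^*$. The rearrangement of the Hardy--Littlewood maximal function of
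$g$ is at most $Cg^{**}$.
\item[6)] (Ryff's theorem) $|f|=f^*\circ\sigma$ for some measure preserving map
$\sigma\colon\T\to(0,1]$.
\end{itemize}

For $k\ge0$ let $t_k=2^{-k}$ and $\Delta_k=(t_{k+1},t_k]$. A \emph{step function} is a function
$v=\sum_kv_k\one_{\Delta_k}$ with $v_k\ge0$. It is \emph{finite} if $v_k=0$ for large $k$. We
define step functions $v^\circ$, $Qv$ and $Gv$ by
\[
v^\circ_k=\max_{j\le k}v_j,\qquad (Qv)_k=\sum_{j\le k}v_j,\qquad
(Gv)_k=\frac2{t_k}\int_0^{t_k}v .
\]
Then, almost everywhere,
\begin{equation}\label{steps}
v\le v^\circ\le v^*(\cdot/2),\qquad v^\circ\le(Gv)^\circ\le2v^{**}\le4(Gv)^\circ .
\end{equation}
Indeed, $\mu_{v^\circ}\le2\mu_v$, $v_k\le(Gv)_k\le2v^{**}(t_k)$ and
$v^{**}(t)\le t^{-1}\int_0^tv+v^\circ(t)$. In particular $\|v^\circ\|_W\le2\|v\|_W$. For any
function $x$, the step function with values $x^\sharp_k=x^*(t_{k+1})$ satisfies
\begin{equation}\label{sharp}
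x^*\le x^\sharp\le x^*(\cdot/2).
\end{equation}
Along with \eqref{bracket} we use
\[
\|v\|_\downarrow=\sup_{\|x\|_X\le1}\|vx^*\|_Y .
\]
We have $\|v\|_\downarrow\le[v]$, and the two are equivalent if $\beta_Y<1$. By 2),
$\|v\|_\downarrow=\|v\|_M$ for nonincreasing $v$.

A \emph{Hankel operator} is a linear map $A\colon\cP_A\to H^1$ such that
$\langle A\chi_j,\chi_k\rangle=a_{j+k+1}$ for $j,k\ge0$ and some sequence $(a_n)_{n>0}$. A
\emph{symbol} of $A$ is any $a\in L^1$ with $\hat a(n)=a_n$ for $n>0$. We call $A$ bounded from
$H[X]$ to $H[Y]$ if
\[
\|A\|=\sup\{\|Ap\|_Y:p\in\cP_A,\ \|p\|_X\le1\}<\infty .
\]
For separable $X$ this is the usual notion. For arbitrary $X$ and a symbol $a\in X'$, in
particular for $a\in M$, the number $\|A\|$ is the norm of $H_a$ on all of $H[X]$. To see this,
note that $\int_E|aJf_r|\le\int_0^{m(E)}a^*f^*$. Hence $aJf_r\to aJf$ in $L^1$, so
$H_af_r\to H_af$ in measure, and the Fatou property of $Y$ applies.

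We always write $b=A\chi_0$. Then $Ap=P(b\overline{p^c})$, where
$p^c(\zeta)=\overline{p(\bar\zeta)}$ is equimeasurable with $p$. Thus
\begin{equation}\label{form}
\|A\|=\sup_p\|P(b\bar p)\|_Y=\sup_{p,u}|\langle p\,Pu,b\rangle|,
\end{equation}
where $p\in\cP_A$, $u\in\cP$, $\|p\|_X\le1$ and $\|u\|_{Y'}\le1$. Applying this to the smooth
functions $f_r,u_r$ and letting $r\to1$, we get
\begin{equation}\label{form2}
|\langle F,b\rangle|\le\|A\|\,\|f\|_X\|u\|_{Y'}
\quad\text{if } F=f\,Pu,\quad f,F\in H^\infty,\quad u\in L^\infty .
\end{equation}

Finally, fix an integer $N\ge1$ and let $\phi$ be a bounded functional on $H^\infty$. For
$t\ge0$ put
\begin{equation}\label{omega}
\omega(t)=\sup\Big\{|\phi(f)|:f\in H^\infty,\ \|f\|_\infty\le1,\ \int|f|^{1/N}dm\le t\Big\}.
\end{equation}
The functions $f$ in this supremum are called \emph{$t$-admissible}. Clearly $\omega$ is
nondecreasing. Multiplying $f$ by $s^{-N}$ we see that
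\begin{equation}\label{doubling}
\omega(st)\le s^N\omega(t),\qquad s\ge1 .
\end{equation}
We consider only functionals with $\omega(0+)=0$. The \emph{profile} of $\phi$ is the step
function $\rho$ determined by
\[
\int_0^{t_k}\rho=\omega(t_k),\qquad k\ge0 .
\]
The \emph{profile of a Hankel operator} $A$ is that of $\phi=\langle\cdot,b\rangle$ with $N=8$.
Here $\omega(0+)=0$ because $b\in L^1$.

\section{Preliminaries}

Tails of analytic functions will be controlled by the operator
\[
R_Nw(t)=\sum_{j\ge0}2^{-jN/2}w(2^{-j}t).
\]
By 3), $\|R_4w\|_W\le2\|w\|_W$. For $f\in H^1$ let
\[
\cN f(t)=\sup\{|f(e^{2\pi i\xi})|:\im\xi>0,\ |\re\xi-t|\le\im\xi\}
\]
be the nontangential maximal function.

\begin{lemma}\label{le:max}
If $f\in H^1$, then $|f(z)|\le C_NR_Nf^*(1-|z|)$ for $z\in\D$, and $(\cN f)^*\le C_NR_Nf^*$.
\end{lemma}
\begin{proof}
The function $g=|f|^{1/N}$ is majorized by the Poisson integral of its boundary values. The
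Poisson kernel at $z$ has integral $1$ and is bounded by $2/(1-|z|)$, so
$g(z)\le2g^{**}(1-|z|)$. Also $(\cN f)^{1/N}$ is at most a constant times the Hardy--Littlewood
maximal function of $g$. It remains to note that
\[
g^{**}(t)\le\sum_{j\ge1}2^{-j}g^*(2^{-j}t)\le(R_Nf^*(t))^{1/N}\sum_{j\ge1}2^{-j/2}.\qedhere
\]
\end{proof}

The next two lemmas are an inequality of Hardy--Littlewood type for functionals on $H^\infty$
and its converse. The truncation by powers of outer functions in the first proof is a known
device from the interpolation theory of Hardy spaces, see \cite{Bo84,Ki99}.

\begin{lemma}\label{le:upper}
If $\rho$ is the profile of $\phi$, then $|\phi(f)|\le C_N\int_0^1f^*\rho$ for all
$f\in H^\infty$.
\end{lemma}
\begin{proof}
For $n\in\mathbb Z$ let $m_n=\mu_f(2^n)$ and $s_n=\sum_{j\ge n}m_j$. Let $E_n$ be the outer
function with $|E_n|=\min(1,2^n/|f|)$ and $E_n(0)>0$. Then
\begin{equation}\label{outer}
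\|1-E_n\|_2^2\le2(1-E_n(0))\le2\int\log^+(2^{-n}|f|)\,dm\le2s_n .
\end{equation}
Put $\Phi_n=1-(1-E_n)^{2N}$. Since $|\Phi_n|\le4^N|E_n|$, we have $|f\Phi_n|\le4^N2^n$. Moreover
$\Phi_n=1$ for large $n$. Hence $f=\sum_nf_n$ in the norm of $H^\infty$, where
$f_n=f(\Phi_{n+1}-\Phi_n)$ and $\|f_n\|_\infty\le C_N2^n$. Outside the set $\{|f|>2^n\}$, whose
measure is at most $s_n$,
\[
|2^{-n}f_n|^{1/N}\le|1-E_n|^2+|1-E_{n+1}|^2 .
\]
By \eqref{outer}, $f_n/(C_N2^n)$ is therefore $s_n$-admissible for a suitable $C_N$, and
$|\phi(f)|\le C_N\sum_n2^n\omega(s_n)$.

As $\sum_{j\ge0}(j+1)^{-2}<2$, for each $n$ there is $j\ge0$ with $s_n\le2(j+1)^2m_{n+j}$. Thus
\eqref{doubling} gives
\[
\sum_n2^n\omega(s_n)\le\sum_{j\ge0}2^{N-j}(j+1)^{2N}\sum_n2^n\omega(m_n)
\le C_N\int_0^\infty\omega(\mu_f(\lambda))\,d\lambda .
\]
For $t\in\Delta_k$ we have $\omega(t)\le2^N\omega(t_{k+1})\le2^N\int_0^t\rho$. So the last
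integral is at most $2^N\int_0^1f^*\rho$.
\end{proof}

\begin{lemma}\label{le:lower}
Let $\rho$ be the profile of $\phi$ and let $w$ be a nonincreasing step function with finitely
many values. There is $F\in H^\infty$ such that $\phi(F)\ge\frac12\int_0^1w\rho$ and
$F^*\le C_NR_Nw$.
\end{lemma}
\begin{proof}
Write $w$ as a finite sum $\sum_kc_k\one_{(0,t_k]}$ with $c_k\ge0$. Choose $t_k$-admissible
functions $f_k$ with $\phi(f_k)\ge\omega(t_k)/2$ and let $F=\sum_kc_kf_k$. The first inequality
is then clear. Fix $n\ge0$. The set $\{|f_{n+j}|>2^{-jN/2}\}$ has measure at most $2^{-j/2}t_n$,
and $\sum_{j\ge6}2^{-j/2}<1/2$. Hence, outside a set of measure less than $t_{n+1}$,
\[
|F|\le w_{n+5}+\sum_{j\ge6}2^{-jN/2}w_{n+j}\le C_N(R_Nw)_n .
\]
This is the second inequality on $\Delta_n$.
\end{proof}

The following lemma will replace the boundedness of $P$ on $Y'$. It is in the spirit of the
factorization through BMOA in \cite{BIJZ07}.

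\begin{lemma}\label{le:cauchy}
Let $y$ be a finite step function and let $\sigma\colon\T\to(0,1]$ be measure preserving. There
is $u\in L^\infty$ such that $\re Pu\ge(Qy)\circ\sigma$ and $\|u\|_W\le C\|y\|_W$ for every $W$.
\end{lemma}
\begin{proof}
For $j\ge0$ let $\psi_j=2^{(n-j+1)/4}$ on $\sigma^{-1}(\Delta_n)$ if $n\ge j$, and $\psi_j=0$
elsewhere. Then $\|\psi_j\|_1\le\|\psi_j\|_2^2\le Ct_j$. Put
\[
h_j=\log(1+\psi_j+i\tilde\psi_j),\qquad g_j=2(1-e^{-h_j})-h_j,
\]
where $\tilde\psi_j$ is the conjugate function. Since $|\log(1+z)|\le|z|$ for $\re z\ge0$, these
functions belong to $H^2$ and $\|h_j\|_2^2\le Ct_j$. Moreover $\re h_j\ge0$,
$|\im h_j|\le\pi/2$ and $\int\re h_j=h_j(0)\le Ct_j$. We have
\[
h_j+\bar g_j=2i\im h_j+2(1-e^{-\bar h_j})=2\re h_j+2(1-e^{-\bar h_j}-\bar h_j).
\]
The first expression is bounded in modulus by $\pi+4$, and the second by $2\re h_j+|h_j|^2$.
Also $|g_j(0)|\le3h_j(0)$. Thus $u_j=h_j+\bar g_j-\overline{g_j(0)}$ satisfies
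\[
Pu_j=h_j,\qquad\|u_j\|_\infty\le C,\qquad\|u_j\|_1\le Ct_j,
\]
and so $u_j^{**}\le C\one_{(0,t_j]}^{**}$.

Write $y^\circ$ as a finite sum $\sum_je_j\one_{(0,t_j]}$ with $e_j\ge0$, and put
$u=\frac4{\log2}\sum_je_ju_j$. Then $u^{**}\le C(y^\circ)^{**}$, which gives the norm estimate.
Since $\re h_j\ge\log(1+\psi_j)$, on $\sigma^{-1}(\Delta_n)$ we get
\[
\re Pu\ge\sum_{j\le n}e_j(n-j+1)=\sum_{k\le n}y_k^\circ\ge(Qy)_n .\qedhere
\]
\end{proof}

Our test operators will be built from Cauchy kernels at points which approach $\T$
tangentially. Let
\[
\theta_k=2^{-k/2},\qquad z_k=(1-t_k)e^{i\theta_k},\qquad
\kappa_k(\zeta)=\frac{t_k}{1-\bar z_k\zeta}.
\]

\begin{lemma}\label{le:kernels}
Let $v$ be a finite step function.\\
a) $\|\sum_kv_k|\kappa_k|\|_W\le C\|v^{**}\|_W$.\\
b) If $d\in W$ and $\langle f,d\rangle=\sum_kv_kt_kf(z_k)$ for all $f\in H^\infty$, then
$\|v\|_W\le C\|d\|_W$.
\end{lemma}
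\begin{proof}
a) We may assume that $v\ne0$. For $0<s\le1$ we have
\begin{equation}\label{two}
\sum_{t_k\le s}v_kt_k\le2s\,v^{**}(s),\qquad v_k\le2v^{**}(s)\ \text{ if } t_k>s .
\end{equation}
Moreover $|\kappa_k(\zeta)|\le\min(1,2t_k/|\zeta-e^{i\theta_k}|)$, whence
$m\{|\kappa_k|>\epsilon\}\le t_k/\epsilon$. Let $g=\max_kv_k|\kappa_k|$ and
$\lambda=2v^{**}(s)$. By \eqref{two},
$\mu_g(\lambda)\le\sum_{t_k\le s}v_kt_k/\lambda\le s$. Thus $g^*\le2v^{**}$.

The intervals $(0.9\,\theta_k,1.1\,\theta_k)$ are disjoint, and
$|\theta-\theta_k|\ge\max(\theta_k,|\theta|)/11$ outside the $k$-th of them. For
$0<|\theta|\le\pi$ it follows that
\[
\sum_kv_k|\kappa_k(e^{i\theta})|\le g(e^{i\theta})+C\sum_k\frac{v_kt_k}{\max(\theta_k,|\theta|)}
\le g(e^{i\theta})+Cv^{**}(|\theta|/\pi).
\]
Here we used \eqref{two} with $s=|\theta|/\pi$ and $\sum_kt_k/\theta_k<4$. This proves a).
Taking $W=L^\infty$ we also obtain $\sum_k|\kappa_k|\le C$.

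b) Since $1-|z_k|$ decreases geometrically, $(z_k)$ is uniformly separated
\cite[Theorem 9.2]{Du70}. So there are multiples $B_k$ of Blaschke products with
$B_k(z_j)=\delta_{jk}$ and $\|B_k\|_\infty\le C$. Let $f_k=B_k\kappa_k^2/\kappa_k(z_k)^2$. As
$\kappa_k(z_k)\ge1/2$ and $\|\kappa_k\|_2^2\le t_k$, we have $\|f_k\|_1\le Ct_k$ and
$\sum_k|f_k|\le C$. Therefore the operator
\[
Th=\sum_kt_k^{-1}\langle h,f_k\rangle\one_{\Delta_k}
\]
is bounded on $L^\infty$ and on $L^1$, and hence on $W$, by an absolute constant. Finally,
$Td=v$.
\end{proof}

\section{Norms of Hankel operators}

\begin{theorem}\label{th:norm}
a) For all $X,Y$ and every Hankel operator $A$ with profile $\rho$,
\begin{equation}\label{twosided}
c\,[\rho]\le\|A\|\le C\sup_{\|x\|_X\le1}\|S(\rho x^*)^*\|_Y .
\end{equation}
b) Let $Y$ be given. The equivalence $\|A\|\approx[\rho]$ holds for every $X$, with constants
independent of $A$, if and only if
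\begin{equation}\label{condS}
\|Sg^*\|_Y\le C_Y\|g^{**}\|_Y\quad\text{for all } g\in L^1 .
\end{equation}
The constants then depend only on $Y$. Condition \eqref{condS} is satisfied if $\alpha_Y>0$.
\end{theorem}
\begin{proof}
a) Let $p\in\cP_A$, $u\in\cP$ and $x=p^*(\cdot/2)$. Since $Su^*(t/2)\le2Su^*(t)$, facts 2) and
5) give $(p\,Pu)^*\le Cx\,Su^*$. The function $Su^*$ is nonincreasing and the kernel of $S$ is
symmetric. By Lemma \ref{le:upper},
\[
|\langle p\,Pu,b\rangle|\le C\int\rho x\,Su^*\le C\int(\rho x)^*Su^*
\le C\|u\|_{Y'}\|S(\rho x)^*\|_Y .
\]
As $\|x\|_X\le2\|p\|_X$, the upper estimate follows from \eqref{form}.

For the lower estimate let $x$ be a nonincreasing step function with finitely many values, let
$y$ be a finite step function, and write $R=R_4$. Then $Ry$ is a finite step function and
\[
(RQy)_n=\sum_{j\ge0}4^{-j}\sum_{k\le n+j}y_k\le\tfrac43\big((Qy)_n+(Ry)_n\big)\le3(QRy)_n .
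\]
Lemma \ref{le:lower} applied to $w=x\,Qy$ yields $F\in H^\infty$ with
\[
\langle F,b\rangle\ge\frac12\int\rho x\,Qy,\qquad F^*\le CR_8w\le C\,Rx\cdot RQy\le C\,Rx\cdot QRy .
\]
Write $|F|=F^*\circ\sigma$ and take $u$ from Lemma \ref{le:cauchy}, applied to $Ry$ and
$\sigma$. For $\epsilon>0$ the function $P(u+\epsilon)$ has real part at least $\epsilon$ in
$\D$. So $f=F/P(u+\epsilon)$ belongs to $H^\infty$, and $|f|\le C(Rx)\circ\sigma$. Using
\eqref{form2} and letting $\epsilon\to0$ we obtain
\[
\int y\,G(\rho x)=\sum_ky_k\int_0^{t_k}\rho x=\int\rho x\,Qy\le C\|A\|\,\|x\|_X\|y\|_{Y'} .
\]
Averaging over the intervals $\Delta_k$ is a contraction of $Y'$, so finite step functions $y$
suffice to compute the norm of a step function in $Y$. Together with \eqref{steps} this gives
\[
\|(\rho x)^{**}\|_Y\le4\|G(\rho x)\|_Y\le C\|A\|\,\|x\|_X .
\]
For general $x\in X$ apply this to truncations of $x^\sharp$, and use \eqref{sharp} and the
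Fatou property.

b) Sufficiency of \eqref{condS} follows from a), and the last assertion from 4). Conversely,
suppose that the equivalence holds for $X=L^\infty$, in which case $[\rho]=\|\rho^{**}\|_Y$.
Given $g\in L^1$ and an integer $L$, put $v_k=g^*(t_{k+1})$ for $k\le L$ and $v_k=0$ for $k>L$.
Consider the Hankel operator with
\[
b(\zeta)=\sum_k\frac{v_kt_k}{1-(1-t_k)\zeta}.
\]
If $f$ is $t_n$-admissible, then $|f(1-t_k)|^{1/8}\le2t_n/t_k$ by subharmonicity. Hence
\[
\omega(t_n)\le\sum_{k\ge n}v_kt_k+\sum_{k<n}v_kt_k(2t_n/t_k)^8\le Ct_ng^{**}(t_n).
\]
Thus $(G\rho)^\circ\le Cg^{**}$, and $\rho^{**}\le Cg^{**}$ by \eqref{steps}. On the other hand,
the real part of $t_k/(1-(1-t_k)e^{2\pi it})$ is positive, and is at least $c$ for
$0<t\le t_k$. So $\re b\ge c\,Qv$ and
\[
c\|Qv\|_Y\le\|b\|_Y\le\|A\|\le C_Y\|g^{**}\|_Y .
\]
As $L\to\infty$, $Qv(t)$ increases to a function which majorizes $\int_t^1g^*(s)\,ds/s$. This
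proves \eqref{condS}.
\end{proof}

We now replace the extremal problem \eqref{omega} by an explicit quantity. For $b\in H^1$
define the step function $O$ by $O_0=\|b\|_1$ and
\[
O_k=\frac1{t_k}\sup\sum_j\inf_\ell\int_{I_j}|b(e^{2\pi it})-\ell(t)|\,dt,\qquad k\ge1 .
\]
The supremum is over finite families of disjoint arcs $I_j$ of total measure at most $t_k$. Arcs
are regarded as intervals of $\R$, and $\ell$ runs over complex affine functions.

\begin{theorem}\label{th:osc}
Let $X$ be arbitrary and let $0<\alpha_Y\le\beta_Y<1$. Then for every Hankel operator $A$
\[
\|A\|\approx\|O\|_\downarrow=\sup_{\|x\|_X\le1}\|Ox^*\|_Y,
\]
with constants depending only on $Y$.
\end{theorem}
\begin{proof}
For the upper estimate we use the one-dimensional atomic decomposition, obtained in the known
way by contour integration (cf. \cite{Co74,Wi82}). Let $0\ne F\in\cP_A$. The function $\cN F$
is continuous and positive. Put $\lambda_n=2^n\min\cN F$ and $U_n=\{\cN F>\lambda_n\}$ for
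$n\ge0$. These are proper open subsets of $\T$. Let $F_n=F$ outside $U_n$, and on each component
$I$ of $U_n$ let $F_n$ be the orthogonal projection of $F$ in $L^2(I)$ onto affine functions.

Consider the right isosceles triangle in the upper half-plane with hypotenuse $I$. Its legs lie
in the cones at the endpoints of $I$, so $|F(e^{2\pi i\xi})|\le\lambda_n$ on them. By Cauchy's
theorem
\[
\Big|\int_IF(e^{2\pi it})(t-c_I)^j\,dt\Big|\le C\lambda_n|I|^{j+1},\qquad j=0,1,
\]
where $c_I$ is the center of $I$. Hence $|F_n|\le C\lambda_n$. The difference $F_{n+1}-F_n$
vanishes outside $U_n$ and is orthogonal to affine functions on each component of $U_n$.
Therefore
\[
|\langle F_{n+1}-F_n,b\rangle|\le C\lambda_nt_kO_k\quad\text{if } m(U_n)\in\Delta_k .
\]
For these $n$ we have $\lambda_n<(\cN F)^*(t_{k+1})$, so the corresponding $\lambda_n$ add up to
at most $2(\cN F)^*(t_{k+1})$. Also $|\langle F_0,b\rangle|\le CO_0(\cN F)^*(t_1)$, and $F_n=F$
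for large $n$. Summing, we get
\[
|\langle F,b\rangle|\le C\sum_kt_kO_k(\cN F)^*(t_{k+1})\le C\int_0^1O(t)(\cN F)^*(t/2)\,dt .
\]
If $F=pq$ with $q=Pu$, then $(\cN F)^*(t/2)\le C(R_4p^*)(t/4)\,(R_4q^*)(t/4)$ by
Lemma \ref{le:max}. Now \eqref{form} gives $\|A\|\le C\|P\|_{Y'\to Y'}\|O\|_\downarrow$.

In the proof of the opposite estimate constants may depend on $Y$. Choose $0<\epsilon<\alpha_Y$
and $2\le\nu<\infty$ with $1/\nu+\beta_Y+\epsilon<1$. Fix $k\ge1$ and arcs $I_j$ as in the
definition of $O_k$. By duality, the sum in that definition equals $\langle g,b\rangle$, where
$g=\sum_jg_j$, $|g_j|\le\one_{I_j}$ and $g_j$ is orthogonal to affine functions on $I_j$.
Taylor's formula for the Cauchy kernel gives $|Pg_j|\le C(|I_j|/\delta)^3$ at distance
$\delta\ge|I_j|$ from $I_j$. Using H\"older's inequality and $\|Pg_j\|_2\le|I_j|^{1/2}$ on the
remaining arc, we get $\int|Pg_j|^{1/2}\le C|I_j|$. With the M.~Riesz theorem this yields
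\[
\int|Pg|^{1/2}\le Ct_k,\qquad\int|Pg|^\nu\le Ct_k .
\]
For $k=0$ the same holds for a unimodular $g$ with $\langle g,b\rangle=\|b\|_1$. The functions
$(Pg)_r\in H^\infty$ obey the same bounds, so their rearrangements at $s$ are at most
$C\min((t_k/s)^{1/\nu},(t_k/s)^2)$. Since $\langle(Pg)_r,b\rangle\to\langle g,b\rangle$,
Lemma \ref{le:upper} and a change of variable give
\[
O(t)\le C\int_0^\infty\min(s^{-1/\nu},s^{-2})\rho(st)\,ds .
\]
Let $\|x\|_X\le1$. For $s<1$ we have $x^*(t)\le x^*(st)$, so
$\|\rho(s\,\cdot)x^*\|_Y\le Cs^{-\beta_Y-\epsilon}\|\rho\|_\downarrow$. For $s>1$ the function
$\rho(s\,\cdot)x^*$ is a dilation of $\rho\,x^*(\cdot/s)$, so its norm is at most
$Cs^{1-\alpha_Y+\epsilon}\|\rho\|_\downarrow$. The resulting integral converges. By
Theorem \ref{th:norm}, $\|O\|_\downarrow\le C\|\rho\|_\downarrow\le C\|A\|$.
\end{proof}

\section{Nehari theorem}

\begin{theorem}[Nehari criterion]\label{th:nehari}
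Let $X,Y$ be arbitrary r.i. B.f. spaces with the Fatou property and let $M=M(X,Y)$. The
following conditions are equivalent.\\
a) Every bounded Hankel operator from $H[X]$ to $H[Y]$ has a symbol in $M$.\\
b) There is $K_1$ such that every bounded Hankel operator $A$ has a symbol $a$ with
$\|a\|_M\le K_1\|A\|$.\\
c) There is $K$ such that
\begin{equation}\label{condN}
\|v\|_M\le K[v]\quad\text{for all finite step functions } v .
\end{equation}
The infima of the admissible constants $K_1$ and $K$ agree up to absolute factors.
\end{theorem}
\begin{proof}
c)$\Rightarrow$b). Since $[\one_{\Delta_0}]<\infty$, we have $M\ne\{0\}$. By the Fatou property,
\eqref{condN} extends to all step functions. Theorem \ref{th:norm} gives
$\|\rho\|_M\le CK\|A\|$, and Lemma \ref{le:upper} then shows that
\[
|\langle f,b\rangle|\le CK\|A\|\,\|f\|_{M'},\qquad f\in\cP_A .
\]
By the Hahn--Banach theorem this functional extends, with the same estimate, to all continuous
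functions. The extension is given by a measure $\tau$, and $\tau-\bar b\,m$ annihilates $\cP_A$.
By the theorem of F. and M. Riesz, $\tau=\bar d\,m$ with $d\in L^1$. Fact 1) gives
$\|d\|_M\le CK\|A\|$. As $\hat d(n)=\hat b(n)=a_{n+1}$ for $n\ge0$, the function $a=\chi_1d$ is
the required symbol.

b)$\Rightarrow$c). Given $v$, let $A$ be the Hankel operator with $b=\sum_kv_k\kappa_k$. For
$p\in\cP_A$,
\[
P(b\bar p)=\sum_kv_k\overline{p(z_k)}\kappa_k .
\]
By Lemma \ref{le:max}, the step function with values $v_k|p(z_k)|$ is at most $Cv\,R_4p^*$. The
function $R_4p^*$ is nonincreasing and its norm in $X$ is at most $2\|p\|_X$. So
Lemma \ref{le:kernels}\,a) gives $\|A\|\le C[v]$. Take a symbol $a$ with $\|a\|_M\le CK_1[v]$.
Then $d=\chi_{-1}a$ satisfies $\langle f,d\rangle=\langle f,b\rangle=\sum_kv_kt_kf(z_k)$ for
$f\in H^\infty$. Lemma \ref{le:kernels}\,b) yields $\|v\|_M\le CK_1[v]$.

a)$\Rightarrow$b). The operator with $b=1$ is bounded, so $M\ne\{0\}$. Bounded Hankel operators
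form a Banach space. Assigning to an operator the set of its symbols in $M$, we get a linear map
into $M/\overline{H[M]}$. Its graph is closed, because each coefficient $a_n$, $n>0$, is
continuous on both spaces. Hence the map is bounded. The converse implication is trivial.
\end{proof}

We say that \emph{the Nehari theorem holds for $X,Y$} if the bounded Hankel operators from
$H[X]$ to $H[Y]$ are exactly the operators $H_a$ with $a\in M$.

\begin{corollary}\label{co:nehari}
The Nehari theorem holds for $X,Y$ if and only if \eqref{condN} is satisfied and $P$ is bounded
from $X\odot M$ to $Y$. In this case
\[
\frac cK\dist_M(a,\overline{H[M]})\le\|H_a\|\le\|P\|_{X\odot M\to Y}\dist_M(a,\overline{H[M]}).
\]
If $Y$ has nontrivial Boyd indices, the Nehari theorem holds if and only if
\begin{equation}\label{condN2}
\|v^\circ\|_\downarrow\le C_{X,Y}\|v\|_\downarrow\quad\text{for all finite step functions } v .
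\end{equation}
\end{corollary}
\begin{proof}
Sufficiency, the estimates and the necessity of \eqref{condN} follow from
Theorem \ref{th:nehari} and the formula $H_af=P(aJf)$. If $H_a$ is bounded for every $a\in M$,
then $\|H_a\|\le C_{X,Y}\|a\|_M$ by the closed graph theorem. Given $a\in M$, $g\in X$ and
$\epsilon>0$, take an outer function $f$ with $|Jf|=|g|+\epsilon$ and put $a'=ag/Jf$. Then
$|a'|\le|a|$ and $P(ag)=H_{a'}f$. Letting $\epsilon\to0$ we get
$\|P(ag)\|_Y\le C_{X,Y}\|a\|_M\|g\|_X$.

If $Y$ has nontrivial indices, then $P$ is bounded on $Y$ and $[v]\approx\|v\|_\downarrow$. It
remains to note that $\|v\|_M\le\|v^\circ\|_M=\|v^\circ\|_\downarrow\le2\|v\|_M$.
\end{proof}

\begin{remark}\label{rem:les}
Each of Le\'snik's conditions implies \eqref{condN}. Under i) we have $M'=X\odot Y'$
\cite[Lemma 5.2]{Le19}. If a step function $w$ is written as $xy$, then
$w\le x^*(\cdot/4)y^*(\cdot/4)$ by \eqref{steps} and 2). Hence
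$\int vw\le16\|v\|_\downarrow\|x\|_X\|y\|_{Y'}$, and \eqref{condN} follows by duality. Under
ii) we use $v^\circ\le\sum_{j\ge0}v(2^j\cdot)$ together with the estimate
\[
\|v(2^j\cdot)\|_\downarrow\le C_{X,Y,\epsilon}2^{j(\beta_X-\alpha_Y+2\epsilon)}\|v\|_\downarrow,
\]
which comes from 3).

In case ii) the Fatou property is not assumed in \cite{Le19}, but $X$ is separable. One then
applies Theorem \ref{th:nehari} to $X'',Y''$, which have the same indices as $X,Y$ and induce
the same norms on them. The resulting symbol $a$ belongs to $M(X,Y)$: for $x\in X$ the bounded
functions $ax\one_{\{|ax|\le n\}}$ form a Cauchy sequence in $Y$, by order continuity of $X$.
\end{remark}

We turn to concrete spaces.

\begin{theorem}\label{th:orlicz}
Let $X=L^{\varphi_1}$ and $Y=L^\varphi$ be Orlicz spaces, and let $Y$ have nontrivial Boyd
indices. The Nehari theorem holds for $X,Y$ if and only if $X\odot M(X,Y)=Y$.
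\end{theorem}
\begin{proof}
Sufficiency is contained in Remark \ref{rem:les}. For necessity let
$F_W(t)=\|\one_{(0,t]}\|_W$. Since $x^*(t)\le\|x\|_X/F_X(t)$, we have
$\|\one_{\Delta_k}\|_\downarrow\le F_Y(t_{k+1})/F_X(t_{k+1})$. So \eqref{condN} implies
$F_XF_M\le C_{X,Y}F_Y$, while $F_Y\le F_XF_M$ is obvious. By \cite{LT17}, $M$ is an Orlicz space
$L^{\varphi_2}$, and $X\odot M=Y$ if and only if
$\varphi_1^{-1}\varphi_2^{-1}\approx\varphi^{-1}$ for large arguments. As
$F_{L^\varphi}(t)=1/\varphi^{-1}(1/t)$, this is the relation just obtained.
\end{proof}

The Lorentz--Zygmund space $L^{p,q}(\log L)^\gamma$ is defined by the quasi-norm
\[
\|t^{1/p}\log^\gamma(e/t)f^*(t)\|_{L^q(dt/t)} .
\]
For $1<p<\infty$ and $1\le q\le\infty$ it is, after renorming, an r.i. B.f.s. with the Fatou
property and with both indices equal to $1/p$.

\begin{theorem}\label{th:lorentz}
Let $X=L^{p_1,q_1}(\log L)^\gamma$ and $Y=L^{p,q}$, where $1<p,p_1<\infty$,
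$1\le q,q_1\le\infty$ and $\gamma\in\R$. Put $1/r=\max(1/q-1/q_1,0)$ and
$w_k=2^{k(1/p_1-1/p)}(1+k)^{-\gamma}$.\\
a) $\|A\|\approx\|(w_kO_k)\|_{\ell^r}$ for every Hankel operator $A$.\\
b) The Nehari theorem holds for $X,Y$ if and only if either $p_1>p$, or $p_1=p$, $q_1\le q$
and $\gamma\ge0$.
\end{theorem}
\begin{proof}
Constants may depend on the parameters. For positive weights $\eta_k$ and $1\le s\le\infty$,
the inequality $\|(\eta_kv_k^\circ)\|_{\ell^s}\le C\|(\eta_kv_k)\|_{\ell^s}$ holds for all $v$
if and only if
\begin{equation}\label{tail}
\|(\eta_j)_{j\ge k}\|_{\ell^s}\le C\eta_k,\qquad k\ge0 .
\end{equation}
Necessity is seen on unit vectors, and sufficiency follows from
$v_j^\circ\le\|(v_k)_{k\le j}\|_{\ell^s}$. The weights $\eta_k=2^{-k/p_1}(1+k)^\gamma$ satisfy
\eqref{tail}, so $\|x\|_X\approx\|x^\circ\|_X\approx\|(\eta_kx_k)\|_{\ell^{q_1}}$ for step
functions $x$. The same applies to $Y$. By \eqref{steps} and \eqref{sharp}, $\|v\|_\downarrow$
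is equivalent to the supremum of $\|vx\|_Y$ over step functions $x$ with $\|x\|_X\le1$. Thus
$\|v\|_\downarrow\approx\|(w_kv_k)\|_{\ell^r}$, and a) follows from Theorem \ref{th:osc}.
Condition \eqref{condN2} becomes \eqref{tail} with $\eta=w$ and $s=r$, which holds precisely in
the cases listed in b).
\end{proof}

\begin{example}\label{ex:nehari}
Take $X=L^{2,4}(\log L)^1$ and $Y=L^2$. Both spaces are separable, all their Boyd indices equal
$1/2$, and $X\subset Y$ by H\"older's inequality. A Hankel operator is bounded from $H[X]$ to
$H^2$ if and only if $\sum_kO_k^4(1+k)^{-4}<\infty$. By Theorem \ref{th:lorentz}\,b), some of
these operators have no symbol in $M(X,Y)$.
\end{example}

\section{Banach envelopes of Hardy spaces}

In this section $Z\subset L^1$ is a separable r.i. q-B.f.s. and constants may depend on $Z$.
Then $Z$ is order continuous, $Z^*=Z'$, and the Banach envelope $Z^\wedge$ is the closure of $Z$
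in $Z''$. It is a separable r.i. B.f.s., so $\cP_A$ is dense in $H[Z^\wedge]$. These facts are
collected in \cite[Sections 3 and 5]{Le19}. The equality $H[Z]^\wedge=H[Z^\wedge]$, understood
with equivalence of norms, is proved in \cite[Lemma 5.6]{Le19} for $Z$ with nontrivial Boyd
indices.

\begin{theorem}\label{th:env}
The equality $H[Z]^\wedge=H[Z^\wedge]$ holds if and only if
\begin{equation}\label{condZ}
\|v\|_{Z'}\le C\sup_{\|g\|_Z\le1}\int_0^1vg^*\quad\text{for all finite step functions } v .
\end{equation}
\end{theorem}
\begin{proof}
For $f\in H[Z]$ the norm in $H[Z]^\wedge$ is the supremum of $|\phi(f)|$ over the unit ball of
$H[Z]^*$, and it majorizes $\|f\|_{Z''}$. Since $H[Z]$ is dense in both spaces, the equality
means that
\begin{equation}\label{ext}
|\phi(f)|\le C\|\phi\|\,\|f\|_{Z''},\qquad f\in H[Z],\quad\phi\in H[Z]^* .
\end{equation}
Let $D$ be the constant in the quasi-triangle inequality of $Z$. Then
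$\|w(\cdot/2)\|_Z\le2D\|w\|_Z$ and $\|\sum_{j\ge0}g_j\|_Z\le\sum_jD^{j+1}\|g_j\|_Z$ for
$g_j\ge0$. We fix $N$ with $2^{N/2}>2D^2$, so that $R_N$ is bounded on $Z$.

Assume \eqref{condZ} and let $\phi\in H[Z]^*$. Order continuity gives $\omega(0+)=0$, so $\phi$
has a profile $\rho$. Lemma \ref{le:lower}, applied to truncations of $g^\sharp$, shows that
$\int\rho g^*\le C\|\phi\|\,\|g\|_Z$. Hence $\|\rho\|_{Z'}\le C\|\phi\|$, and
Lemma \ref{le:upper} gives \eqref{ext} for $f\in H^\infty$. These functions are dense in $H[Z]$.
Indeed, for $f\in H[Z]$ the outer functions $E_n$ from \eqref{outer} tend to $1$ in measure as
$n\to\infty$, so $fE_n\to f$ in $Z$.

Conversely, assume \eqref{ext}. Given $v$, let $\phi(f)=\sum_kv_kt_kf(z_k)$. By
Lemma \ref{le:max} we have $|\phi(f)|\le C\int vR_Nf^*$. So $\|\phi\|$ is at most a constant
times the supremum in \eqref{condZ}. By \eqref{ext} and the Hahn--Banach theorem,
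$\phi=\langle\cdot,d\rangle$ with $\|d\|_{Z'}\le C\|\phi\|$. Lemma \ref{le:kernels}\,b) with
$W=Z'$ now gives \eqref{condZ}.
\end{proof}

\begin{example}
Let $Z=L^{1,2}(\log L)^1$. This is a separable r.i. q-B.f.s., and $Z\subset L^1$ by the
Cauchy--Schwarz inequality. For $k\ge1$ let $v=\one_{\Delta_k}$, $t=t_{k+1}$ and
$L=\log(e/t)$. The supremum in \eqref{condZ} is at most $t/\|\one_{(0,t]}\|_Z\le C/L$. On the
other hand, the nonincreasing function
\[
g(s)=s^{-1}\log^{-2}(e/s)\one_{(0,t]}(s)
\]
satisfies $\int g=L^{-1}$ and $\|g\|_Z=L^{-1/2}$. Hence
$\|v\|_{Z'}=\|\one_{(0,t]}\|_{Z'}\ge L^{-1/2}$. Letting $k\to\infty$ we see that \eqref{condZ}
fails. Thus $H[Z]^\wedge\ne H[Z^\wedge]$, and the answer to \cite[Question 5.8]{Le19} is
negative.
\end{example}

\end{document}
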